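\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\flb}{\overline{\mathfrak{l}}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\SSS}{\mathbb{S}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
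\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hilb}{Hilb}

\title{On totally odd multiple zeta values of large depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conjectures of Brown and Tasaka on totally odd motivic multiple zeta values of weight $N$ and depth $r$ when the depth is large. On the ideal generated by the element of weight three, the totally odd part of the Ihara bracket is the bracket of a free Lie algebra. We deduce that a minimal counterexample to Tasaka's conjecture satisfies $N\geq 5r+2$, so that for bounded $N-3r$ a finite computation decides all depths at once. Combined with Brown's computations in small weight, this proves both conjectures for $N\leq 3r+12$ and every $r$. For any fixed $N-3r$, the dimension is eventually a polynomial in $r$ whose six highest coefficients are the predicted ones. We also show that the injectivity part of Tasaka's conjecture implies the Broadhurst--Kreimer upper bound. The conjectures are not proved in full.
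\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

The Ihara action on a free associative algebra is the sum of a multiplication and a derivation. Wherever the derivation is inner, the Ihara bracket reduces up to sign to the ordinary commutator, and the structure theory of free Lie algebras becomes available. In this article, we observe that this happens for the generator of weight three once one restricts to totally odd indices. We use this to pass from small depth to arbitrary depth in two conjectures on multiple zeta values.

\medskip
\textbf{Totally odd multiple zeta values.} A multiple zeta value $\zeta(k_1,\ldots,k_r)$ is called totally odd if all $k_i$ are odd and at least $3$. Brown \cite[Prop.~10.3]{Br21} showed that the depth-graded motivic versions of these values in weight $N$ and depth $r$ span a space whose dimension is the rank of an explicit integer matrix $C_{N,r}$. Set
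\[
\OO(s)=\frac{s^3}{1-s^2},\qquad \SSS(s)=\frac{s^{12}}{(1-s^4)(1-s^6)},\qquad h=1-\OO(s)t+\SSS(s)t^2 .
\]
\emph{Brown's conjecture}, also known as the uneven Broadhurst--Kreimer conjecture, states that
\begin{equation*}
1+\sum_{N,r>0}\rank (C_{N,r})\, s^Nt^r=\frac1h .
\end{equation*}
In depth $2$ it follows from the work of Gangl--Kaneko--Zagier \cite{GKZ06} and Baumard--Schneps \cite{BS13}. Tasaka \cite{Ta16} proved that the right hand side is an upper bound in depth $3$ and $4$, see also \cite{DMNW17}. Brown verified the formula by computer up to weight $30$.

\medskip
\textbf{Period polynomials.} The term $\SSS(s)t^2$ counts the quadratic relations between the depth one generators of the depth-graded motivic Lie algebra, which are given by period polynomials of cusp forms. These are expected to be the only relations, and to have no syzygies, see \cite{EL16} and \cite[Conj.~3.4]{BKS26}. Tasaka \cite{Ta16} introduced a second matrix $E_{N,r}$ and a linear map from a space $W_{N,r}$ of period polynomials in $r$ variables to the kernel of $E_{N,r}$. \emph{Tasaka's conjecture} states that this map is bijective. Li \cite{Li20} proved that it implies Brown's conjecture and the completeness of the period polynomial relations. Neither the injectivity nor the surjectivity is known in general.

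\medskip
The proofs of special cases mentioned above treat one depth at a time. We fix instead the \emph{excess} $a=(N-3r)/2$ and let the depth grow. This falls short of the full conjectures, but it proves them in a range of unbounded depth that involves the cusp forms of weight $12$, $16$ and $18$.

\medskip
Section~\ref{sec:theory} collects general facts on Lie algebras acting on a free algebra by a derivation plus a multiplication. In Section~\ref{sec:action}, we express the two conjectures in these terms. Section~\ref{sec:ideal} contains the main argument.

\medskip\noindent
{\bf Theorem \ref{thm:minimal}} \textit{Suppose that Tasaka's conjecture fails in depth $r$ and excess $a$, and that the pair $(r,a)$ is minimal with this property. Then $r<a$, that is, $N\geq 5r+2$.}
\medskip

In Section~\ref{sec:applications}, we combine this with Brown's computations, of which we need only the weights $N\leq 27$.

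\medskip\noindent
{\bf Theorem \ref{thm:range}} \textit{The conjectures of Brown and Tasaka hold for all $r\geq1$ and $N\leq 3r+12$. In this range, all relations between the depth one generators of the depth-graded motivic Lie algebra follow from the period polynomial relations.}

\medskip\noindent
{\bf Theorem \ref{thm:polynomial}} \textit{Fix $a\geq0$. For $r\geq a$, the rank of $C_{3r+2a,r}$ is a polynomial in $r$ of degree $a$. It differs from the value predicted by Brown by a polynomial of degree at most $a-6$.}
\medskip

In Section~\ref{sec:BK}, we turn to all multiple zeta values.

\medskip\noindent
{\bf Theorem \ref{thm:BK}} \textit{If Tasaka's map is injective in all depths up to $r$, then Brown's formula is an upper bound in these depths, and the Broadhurst--Kreimer formula bounds the dimension of the multiple zeta values of depth at most $r$ modulo $\zeta(2)$.}
\medskip

The idea of passing to a situation where the Ihara bracket becomes a free Lie bracket is not new. It was used modulo a prime by Deligne \cite{De10}, and together with the Shirshov--Witt theorem in Willwacher's account \cite{Wi26} of OpenAI's proof of the Deligne--Drinfeld conjecture. Here it applies in characteristic zero, but only to an ideal.

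\section{Twisted actions on free algebras}\label{sec:theory}

This section does not involve multiple zeta values. All vector spaces are over $\Q$ and are bigraded by pairs $(r,a)\in\mathbb{Z}_{\geq0}^2$, with finite dimensional components. We call $r$ the depth and $a$ the excess. Lie algebras are concentrated in depth $r\geq1$, and all structure maps respect the bigrading.

We order bidegrees componentwise. A \emph{lower set} is a set of bidegrees that contains with each element all smaller ones. A property holds \emph{on} a set $\Omega$ if it holds in every bidegree of $\Omega$. We write $\Hilb(M)$ for the Hilbert series of $M$.

\subsection{The orbit of the empty word}

Let $\ff$ be a free Lie algebra on homogeneous generators and $T=\U(\ff)$.

\begin{Definition}\label{def:twisted}
An action of a Lie algebra $\fl$ on $T$ is \emph{twisted} if it has the form
\[
\xi\cdot w=\partial_\xi(w)+w\,c(\xi),\qquad \xi\in\fl,\ w\in T,
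\]
where $c(\xi)\in\ff$ and $\partial_\xi$ is a derivation of $\ff$, extended to $T$.
\end{Definition}

Both parts are determined by the action, since $c(\xi)=\xi\cdot1$. Expanding a commutator shows that operators of this form constitute a Lie algebra, and that
\begin{equation}\label{eq:crossed}
\partial_{[\xi,\eta]}=[\partial_\xi,\partial_\eta],\qquad
c([\xi,\eta])=\partial_\xi c(\eta)-\partial_\eta c(\xi)-[c(\xi),c(\eta)].
\end{equation}

For bijective $c$, the next lemma is the isomorphism between the two enveloping algebras of a post-Lie algebra \cite{EFLMK15}, which extends the pre-Lie case of \cite{OG08}.

\begin{Lemma}\label{lem:pbw}
Let $\fl$ have a twisted action on $T$.
\begin{itemize}
\item[(i)] The spaces $\U(\fl)\cdot1$ and $\Sym(c(\fl))$ have the same Hilbert series.
\item[(ii)] There is a bigraded subspace $Q\subset T$ containing $1$, such that the morphism of $\fl$-modules $\U(\fl)\otimes Q\to T$ is bijective on every lower set on which $c$ is injective. Here $\fl$ acts on the first factor only.
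\end{itemize}
\end{Lemma}

\begin{proof}
Choose ordered homogeneous bases of a complement of $\ker c$ in $\fl$ and of a complement of $c(\fl)$ in $\ff$. Let $B\subset\U(\fl)$ and $Q\subset T$ be the spans of the ordered monomials in these two bases. The derivations $\partial_\xi$ preserve the Poincar\'e--Birkhoff--Witt filtration of $T$. Thus for $w$ in the $m$-th step of this filtration we have
\[
\xi_1\cdots\xi_k\cdot w\equiv w\,c(\xi_k)\cdots c(\xi_1)
\]
modulo the $(m+k-1)$-th step. By the Poincar\'e--Birkhoff--Witt theorem for $\ff$, the map $B\otimes Q\to T$ is therefore bijective.

The kernel of $c$ is the stabilizer of $1$, hence a Lie subalgebra, and $\U(\fl)=B\,\U(\ker c)$. This gives $\U(\fl)\cdot1=B\cdot1$ and proves (i). On a lower set on which $c$ is injective we have $B=\U(\fl)$, which proves (ii).
\end{proof}

\subsection{Quadratic relations}

Let $V$ be concentrated in depth one with homogeneous basis $(\sigma_i)$, let $P\subset\Lambda^2V$ be a bigraded subspace, and let $\fl=\Lie(V)/(P)$. We write elements of $P$ as $p=\sum_{i,j}p_{ij}\sigma_i\sigma_j$ with $p_{ij}=-p_{ji}$. For every $\fl$-module $M$ there is a complex
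\begin{equation}\label{eq:complex}
0\longrightarrow P\otimes M\xrightarrow{\ \alpha_M\ }V\otimes M\xrightarrow{\ \beta_M\ }M,
\end{equation}
where
\[
\alpha_M(p\otimes m)=\sum_{i,j}p_{ij}\,\sigma_i\otimes(\sigma_j\cdot m),\qquad \beta_M(\sigma_i\otimes m)=\sigma_i\cdot m .
\]
For $M=\U=\U(\fl)$, these two maps are the beginning of the minimal free resolution of the trivial right module. Hence $\ker\beta_\U=\im\alpha_\U$, the space of minimal generators of the right module $\ker\alpha_\U$ is $H_3(\fl)$, and
\begin{equation}\label{eq:hilbert}
\big(1-\Hilb(V)+\Hilb(P)\big)\Hilb(\U)=1+\Hilb(\ker\alpha_\U).
\end{equation}

\begin{Definition}
We call $P$ \emph{inert} on a lower set $\Omega$ if $\alpha_\U$ is injective on $\Omega$.
\end{Definition}

This is the notion of a strongly free set from \cite{An82}, restricted to a range of degrees.

\begin{Lemma}\label{lem:tensor}
Let $\fl$ have a twisted action on $T$. If $\alpha_T$ is injective on a lower set $\Omega$, then $P$ is inert on $\Omega$.
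\end{Lemma}

\begin{proof}
Equip $M=T\otimes\U$ with the diagonal action. The depth of the second factor defines a decreasing filtration of $M$ by submodules, which is finite in each bidegree. Its successive quotients are direct sums of copies of $T$, shifted by non-negative bidegrees. Hence $\alpha_M$ is injective on $\Omega$.

The counit $\varepsilon:T\to\Q$ vanishes on $\fl\cdot T$. So $\varepsilon\otimes\id$ is a left inverse of the module morphism $\U\to M$, $u\mapsto u\cdot(1\otimes1)$. Thus $\U$ is a submodule of $M$, and $\alpha_\U$ is a restriction of $\alpha_M$.
\end{proof}

\begin{Proposition}\label{prop:criterion}
Let $\fl$ have a twisted action on $T$ and let $\Omega$ be a lower set. The complex \eqref{eq:complex} for $M=T$ is exact on $\Omega$ if and only if $P$ is inert on $\Omega$ and $c$ is injective on $\Omega$.
\end{Proposition}

\begin{proof}
If $c$ is injective on $\Omega$, then by Lemma~\ref{lem:pbw} the complex for $T$ agrees on $\Omega$ with the complex for $\U$ tensored with $Q$. The latter is exact on $\Omega$ if $P$ is inert there.

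Conversely, assume exactness on $\Omega$. Then $P$ is inert on $\Omega$ by Lemma~\ref{lem:tensor}. Suppose that $\xi\neq0$ lies in $\ker c$ and has minimal bidegree $d\in\Omega$. Write $\xi=\sum_i\sigma_iu_i$ in $\U$. Then $\sum_i\sigma_i\otimes(u_i\cdot1)$ lies in $\ker\beta_T=\im\alpha_T$. In bidegree $d$, the spaces $P\otimes T$ and $V\otimes T$ involve only components of $T$ of bidegree smaller than $d$, and there $T\cong\U\otimes Q$ by Lemma~\ref{lem:pbw}. Projecting $Q$ to $\Q\cdot1$, we get $\sum_i\sigma_i\otimes u_i\in\im\alpha_\U$. Applying $\beta_\U$ gives $\xi=0$, a contradiction.
\end{proof}

\subsection{Morphisms to free Lie algebras}

By the Shirshov--Witt theorem \cite[Thm.~2.5]{Re93}, every Lie subalgebra $\fa\subset\ff$ is free. If $\fa$ is bigraded, then any bigraded complement $G$ of $[\fa,\fa]$ generates $\fa$ freely. Indeed, the kernel $R$ of the surjection $\Lie(G)\to\fa$ satisfies $R/[\Lie(G),R]\cong H_2(\fa)=0$, and so $R=0$ by induction on the depth.

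\begin{Lemma}\label{lem:shirshov}
Let $\varphi:\fj\to\ff$ be a morphism of Lie algebras that is injective in all bidegrees smaller than $d$. Then $\varphi$ is injective on the component of $[\fj,\fj]$ of bidegree $d$.
\end{Lemma}

\begin{proof}
Choose a bigraded complement of $[\fj,\fj]$ in $\fj$, and let $G$ be the sum of its components of bidegree smaller than $d$. The Lie subalgebra $\fj'$ generated by $G$ contains the component of $[\fj,\fj]$ of bidegree $d$. Put $\fa=\varphi(\fj')$.

The map $G\to\fa/[\fa,\fa]$ is surjective. If $g\in G$ is homogeneous and $\varphi(g)$ lies in $[\fa,\fa]=\varphi([\fj',\fj'])$, then the injectivity of $\varphi$ in the bidegree of $g$ gives $g\in[\fj,\fj]$, so $g=0$. Hence $G\to\fa/[\fa,\fa]$ is bijective, and the composite of the surjections $\Lie(G)\to\fj'\to\fa$ is an isomorphism. Thus $\varphi$ is injective on $\fj'$.
\end{proof}

\section{The totally odd Ihara action}\label{sec:action}

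We now describe the matrices $C_{N,r}$ and $E_{N,r}$ by means of a twisted action.

\subsection{The action}

The linearized Ihara action of the depth one generator of weight $2n+1$ sends a polynomial $g$ in $r-1$ variables to
\begin{equation}\label{eq:ihara}
x_1^{2n}g(x_2,\ldots,x_r)+\sum_{i=1}^{r-1}(x_{i+1}-x_i)^{2n}\Big(g(x_1,\ldots,\widehat{x}_{i+1},\ldots,x_r)-g(x_1,\ldots,\widehat{x}_i,\ldots,x_r)\Big),
\end{equation}
see \cite{Br21}, \cite{Ta16}. If we view monomials as words in their exponents, then the sum in \eqref{eq:ihara} is the derivation that replaces the letter $x^m$ by $(x_2-x_1)^{2n}(x_1^m-x_2^m)$. This expression vanishes for $m=0$ and has odd degree for odd $m$. So the monomials in which some exponent is zero or odd span an invariant subspace.

We identify the quotient by this subspace with $T=\Q\langle z_1,z_2,\ldots\rangle$ via
\[
z_{n_1}\cdots z_{n_r}\longleftrightarrow x_1^{2n_1}\cdots x_r^{2n_r},
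\]
and we put $\ff=\Lie(z_1,z_2,\ldots)$. Let $V$ have the basis $\sigma_1,\sigma_2,\ldots$. The letters $z_n$ and $\sigma_n$ have depth $1$ and excess $n-1$, and the weight in bidegree $(r,a)$ is $N=3r+2a$. Note that \emph{$\sigma_n$ denotes the generator of weight $2n+1$}. By \eqref{eq:ihara}, it acts on $T$ as
\begin{equation}\label{eq:Dn}
\sigma_n\cdot w=z_nw+D_n(w),\qquad D_n(z_m)=\sum_{i=0}^{n-1}\binom{2n}{2i}[z_{m+i},z_{n-i}],
\end{equation}
where $D_n$ is a derivation.

\begin{Lemma}\label{lem:twisted}
The operators \eqref{eq:Dn} define a twisted action of $\Lie(V)$ on $T$ with $c(\sigma_n)=z_n$ and $\partial_{\sigma_n}=D_n+\ad(z_n)$. Moreover, $\partial_{\sigma_1}=0$.
\end{Lemma}

\begin{proof}
We have $z_nw+D_n(w)=wz_n+(D_n+\ad(z_n))(w)$, and $D_1(z_m)=[z_m,z_1]$ for all $m$.
\end{proof}

\subsection{The conjectures of Brown and Tasaka}

Let $P\subset\Lambda^2V$ consist of all $\sum p_{ij}\sigma_i\sigma_j$ for which $p(x,y)=\sum p_{ij}x^{2i}y^{2j}$ satisfies
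\[
p(x,y)+p(y-x,x)-p(y-x,y)=0 .
\]
These are the restricted even period polynomials, and $\Hilb(P)=\SSS(s)t^2$ by the Eichler--Shimura--Manin theorem \cite{GKZ06}. The space $P$ is the space of quadratic relations between the depth one generators of the depth-graded motivic Lie algebra \cite{Ih02}, \cite{Sch06}, \cite{Br21}. In particular, it acts trivially under \eqref{eq:ihara}.

From now on we let $\fl=\Lie(V)/(P)$. This Lie algebra has a twisted action on $T$, and
\[
1-\Hilb(V)+\Hilb(P)=h .
\]

\begin{Example}\label{ex:relations}
In excess at most $6$, the space $P$ is spanned by the elements
\begin{gather*}
[\sigma_1,\sigma_4]-3[\sigma_2,\sigma_3],\qquad 2[\sigma_1,\sigma_6]-7[\sigma_2,\sigma_5]+11[\sigma_3,\sigma_4],\\
8[\sigma_1,\sigma_7]-25[\sigma_2,\sigma_6]+26[\sigma_3,\sigma_5].
\end{gather*}
They have weight $12$, $16$, $18$ and excess $3$, $5$, $6$.
\end{Example}

The entries of Brown's matrix $C_{N,r}$ are the coefficients of the elements $\sigma_{n_1}\cdots\sigma_{n_r}\cdot1\in T$ of weight $N$. Thus Lemma~\ref{lem:pbw} gives
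\begin{equation}\label{eq:rank}
R:=1+\sum_{N,r>0}\rank(C_{N,r})\,s^Nt^r=\Hilb\big(\U(\fl)\cdot1\big)=\Hilb\big(\Sym(c(\fl))\big).
\end{equation}

Identify $V\otimes T$ with the span of the non-empty words via $\sigma_n\otimes w\mapsto z_nw$. Then $E_{N,r}$ is the matrix of $\beta_T$ in weight $N$ and depth $r$, and $W_{N,r}$ is the corresponding component of $P\otimes T\subset T$. \emph{Tasaka's map} is the restriction of $\beta_T-\id$ to $P\otimes T$.

\begin{Lemma}\label{lem:tasaka}
Tasaka's map equals $-\alpha_T$. Hence Tasaka's conjecture holds in a given bidegree if and only if the complex \eqref{eq:complex} for $M=T$ is exact in this bidegree.
\end{Lemma}

\begin{proof}
Let $p\in P$. By \eqref{eq:Dn} and the antisymmetry of $(p_{ij})$, the operator $\sum p_{ij}\sigma_i\sigma_j$ is the sum of a left multiplication and the derivation $\sum p_{ij}D_iD_j$. The operator is zero, so evaluating at $1$ shows that both summands vanish. Using $z_jw=\sigma_j\cdot w-D_j(w)$, we obtain
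\[
\sum_{i,j}p_{ij}\,\sigma_i\cdot(z_jw)=-\sum_{i,j}p_{ij}\,\sigma_i\cdot D_j(w)=-\sum_{i,j}p_{ij}\,z_iD_j(w).
\]
Subtracting $\sum p_{ij}z_iz_jw$ gives $-\sum p_{ij}z_i(\sigma_j\cdot w)=-\alpha_T(p\otimes w)$.
\end{proof}

\begin{Corollary}\label{cor:tasaka}
Tasaka's conjecture holds on a lower set $\Omega$ if and only if $P$ is inert on $\Omega$ and $c:\fl\to\ff$ is injective on $\Omega$. In this case Brown's conjecture holds on $\Omega$, and the map from $\fl$ to the depth-graded motivic Lie algebra is injective on $\Omega$.
\end{Corollary}

\begin{proof}
The equivalence follows from Lemma~\ref{lem:tasaka} and Proposition~\ref{prop:criterion}. On $\Omega$ we then have $R=\Hilb(\U(\fl))=1/h$ by \eqref{eq:rank} and \eqref{eq:hilbert}. The last claim holds since the action on $T$, and hence $c$, factors through the image of $\fl$ in the depth-graded motivic Lie algebra.
\end{proof}

When $\Omega$ is the set of all bidegrees, the last two conclusions are due to Li \cite{Li20}.

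\section{The ideal of the weight three generator}\label{sec:ideal}

Let $\fj\subset\fl$ be the ideal generated by $\sigma_1$, and put $\flb=\fl/\fj$. We show that $\flb$ and the generators of $\fj$ have small depth compared to their excess, and that the rest of $\fl$ cannot cause a first failure of Tasaka's conjecture.

\subsection{The generators of the ideal}

\begin{Proposition}\label{prop:morphism}
The map $-c:\fj\to\ff$ is a morphism of Lie algebras, and
\[
c([\sigma_n,\xi])=D_n(c(\xi))\qquad\text{for all }\xi\in\fj,\ n\geq1 .
\]
\end{Proposition}

\begin{proof}
The map $\xi\mapsto\partial_\xi$ is a morphism of Lie algebras which vanishes on $\sigma_1$ by Lemma~\ref{lem:twisted}. Hence it vanishes on $\fj$, and both claims follow from \eqref{eq:crossed}.
\end{proof}

It is convenient to attach to the bidegree $(r,a)$ its \emph{slack} $e=a-r$. The slack is additive, and $\sigma_n$ has slack $n-2$. We write $\fj^{\mathrm{ab}}=\fj/[\fj,\fj]$, which is an $\flb$-module.

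\begin{Lemma}\label{lem:slack}
\begin{itemize}
\item[(i)] The Lie algebra $\flb$ is concentrated in slack $e\geq0$. Its components of slack $0$ and $1$ are $\Q\sigma_2$ and $\Q\sigma_3$.
\item[(ii)] The module $\fj^{\mathrm{ab}}$ is concentrated in slack $e\geq-1$. Its components of slack $-1$ and $0$ are spanned by the classes of
\[
\gamma_k=\ad(\sigma_2)^k(\sigma_1)\qquad\text{and}\qquad\gamma_k'=[\sigma_3,\gamma_k],\qquad k\geq0,
\]
respectively.
\end{itemize}
\end{Lemma}

\begin{proof}
The Lie algebra $\flb$ is generated by the $\sigma_n$ with $n\geq2$, and $[\sigma_2,\sigma_3]=0$ in $\flb$ by the first relation in Example~\ref{ex:relations}. This proves (i). Part (ii) follows from (i), because the $\flb$-module $\fj^{\mathrm{ab}}$ is generated by $\sigma_1$.
\end{proof}

\begin{Lemma}\label{lem:indecomposable}
For all $k\geq0$, neither $c(\gamma_k)$ nor $c(\gamma_k')$ lies in $c([\fj,\fj])$.
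\end{Lemma}

\begin{proof}
Regard $A=\Q[y_2,y_3,\ldots]$ as an abelian Lie algebra. Let $\mathfrak{s}$ be its semidirect product with the abelian Lie algebra spanned by the operators $Y_m$ of multiplication by $y_m$. Define a morphism $\lambda:\ff\to\mathfrak{s}$ by
\[
\lambda(z_1)=1\in A,\qquad \lambda(z_m)=Y_m\quad(m\geq2).
\]
Since $c(\fj)\subset\Q z_1\oplus[\ff,\ff]$, we have $\lambda(c(\fj))\subset A$. By Proposition~\ref{prop:morphism}, the map $\lambda$ therefore vanishes on $c([\fj,\fj])$.

The same proposition gives $c(\gamma_k)=D_2^k(z_1)$ and $c(\gamma_k')=D_3D_2^k(z_1)$. From \eqref{eq:Dn} we read off
\[
D_2(z_1)=5[z_2,z_1],\qquad D_2(z_2)=6[z_3,z_1],\qquad D_3(z_1)=14[z_3,z_1].
\]
Let $\mathfrak{n}\subset\ker\lambda$ be the span of the Lie monomials containing $z_1$ at least twice. It is preserved by $D_2$ and $D_3$, and by induction
\[
D_2^k(z_1)\equiv5^k\ad(z_2)^k(z_1)\mod\mathfrak{n}.
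\]
Now apply $D_3$. A term in which $D_3$ acts on a letter $z_2$ is killed by $\lambda$, as its image contains a bracket of two elements of $A$. We conclude that
\[
\lambda(c(\gamma_k))=5^ky_2^k\neq0,\qquad\lambda(c(\gamma_k'))=14\cdot5^ky_2^ky_3\neq0.\qedhere
\]
\end{proof}

\subsection{Minimal counterexamples}

\begin{Proposition}\label{prop:min_c}
Let $d$ be minimal among the bidegrees in which $c:\fl\to\ff$ is not injective. Then $d$ has slack at least $1$.
\end{Proposition}

\begin{proof}
Let $\xi\neq0$ be an element of $\ker c$ of bidegree $d$, and suppose that its slack is at most $0$. Since $c$ is injective in depth one, Lemma~\ref{lem:slack}~(i) shows that $\xi\in\fj$. By Proposition~\ref{prop:morphism} and Lemma~\ref{lem:shirshov}, we have $\xi\notin[\fj,\fj]$.

The elements $\gamma_k$ and $\gamma_k'$ have pairwise different bidegrees. So by Lemma~\ref{lem:slack}~(ii), we can write $\xi=\mu\gamma+\eta$, where $\gamma$ is one of these elements, $\mu\in\Q^\times$ and $\eta\in[\fj,\fj]$. Then $c(\gamma)=-\mu^{-1}c(\eta)$, which contradicts Lemma~\ref{lem:indecomposable}.
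\end{proof}

\begin{Proposition}\label{prop:min_H3}
Assume that $c$ is injective on a lower set $\Omega$. Then $H_3(\fl)$ vanishes in every bidegree of $\Omega$ of slack at most $0$.
\end{Proposition}

\begin{proof}
On $\Omega$, the map $-c$ identifies $\fj$ with the free Lie algebra $c(\fj)$. Hence $H_i(\fj)=0$ on $\Omega$ for $i\geq2$. By the Hochschild--Serre spectral sequence, it suffices to show that $H_3(\flb)$ and $H_2(\flb,\fj^{\mathrm{ab}})$ vanish in slack at most $0$.

By Lemma~\ref{lem:slack}, the space $\Lambda^3\flb$ has no component of slack at most $0$. The only such components of $\Lambda^2\flb\otimes\fj^{\mathrm{ab}}$ are spanned by the chains $\sigma_2\wedge\sigma_3\otimes\gamma_k$, one in each bidegree. The boundary of such a chain is
\[
\pm(\sigma_3\otimes\gamma_{k+1}-\sigma_2\otimes\gamma_k').
\]
It is non-zero, since $\gamma_{k+1}\notin[\fj,\fj]$ by Lemma~\ref{lem:indecomposable}.
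\end{proof}

\begin{Theorem}\label{thm:minimal}
Suppose that Tasaka's conjecture fails in depth $r$ and excess $a$, and that the pair $(r,a)$ is minimal with this property. Then $r<a$, that is, $N\geq 5r+2$.
\end{Theorem}

\begin{proof}
Put $d=(r,a)$. By Corollary~\ref{cor:tasaka}, the space $P$ is inert and $c$ is injective on the lower set of all bidegrees smaller than $d$, and one of these two properties fails in bidegree $d$.

If $c$ is not injective in bidegree $d$, the claim is Proposition~\ref{prop:min_c}. Otherwise $\ker\alpha_\U$ is non-zero in bidegree $d$ and zero in all smaller bidegrees. Then it has a minimal generator of bidegree $d$, so $H_3(\fl)$ does not vanish there. The claim now follows from Proposition~\ref{prop:min_H3}.
\end{proof}

\begin{Corollary}\label{cor:finite}
Let $b\geq0$. If Tasaka's conjecture holds in the finitely many bidegrees with $r<a\leq b$, then the conjectures of Brown and Tasaka hold for all $r$ and all $N\leq3r+2b$.
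\end{Corollary}

\begin{proof}
Combine Theorem~\ref{thm:minimal} with Corollary~\ref{cor:tasaka}.
\end{proof}

\section{Applications in large depth}\label{sec:applications}

This section uses one computational result. Brown \cite[\S10]{Br21} verified that
\begin{equation}\label{eq:computed}
\rank(C_{N,r})\text{ is the coefficient of }s^Nt^r\text{ in }1/h\qquad\text{for all }N\leq30 .
\end{equation}
We change variables to $q=s^2$ and $u=s^3t$, so that $s^Nt^r=q^au^r$ and
\[
h=1-\frac{u}{1-q}+\frac{q^3u^2}{(1-q^2)(1-q^3)} .
\]

\subsection{The conjectures in excess at most six}

\begin{Lemma}\label{lem:inert}
The space $P$ is inert on the set of bidegrees of excess at most $6$.
\end{Lemma}

\begin{proof}
In this range, $\U(\fl)$ is defined by the three relations of Example~\ref{ex:relations}. Order the words of each bidegree lexicographically with $\sigma_1>\sigma_2>\cdots$. The leading words of the relations are $\sigma_1\sigma_4$, $\sigma_1\sigma_6$ and $\sigma_1\sigma_7$. They have no overlaps, so by the diamond lemma \cite{Be78} the words avoiding them form a basis in this range.

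Let $H$ be the generating series of the avoiding words. A letter followed by an avoiding word is either a non-empty avoiding word, or one of the three leading words followed by an arbitrary avoiding word. Hence
\[
\frac{u}{1-q}H=H-1+(q^3+q^5+q^6)u^2H .
\]
Thus $h\Hilb(\U(\fl))\equiv1$ modulo $q^7$, and the claim follows from \eqref{eq:hilbert}.
\end{proof}

\begin{Theorem}\label{thm:range}
The conjectures of Brown and Tasaka hold for all $r\geq1$ and $N\leq 3r+12$. In this range, all relations between the depth one generators of the depth-graded motivic Lie algebra follow from the period polynomial relations.
\end{Theorem}

\begin{proof}
By Corollary~\ref{cor:tasaka} and Lemma~\ref{lem:inert}, it suffices to show that $c$ is injective in excess at most $6$. Suppose not, and let $(r,a)$ with $a\leq6$ be a minimal bidegree in which $c$ is not injective. Proposition~\ref{prop:min_c} gives $r\leq5$, so $N=3r+2a\leq27$.

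In this bidegree, $\Sym(c(\fl))$ has smaller dimension than $\Sym(\fl)$. By \eqref{eq:rank}, the first dimension is $\rank(C_{N,r})$. By Lemma~\ref{lem:inert} and \eqref{eq:hilbert}, the second is the coefficient of $s^Nt^r$ in $1/h$. This contradicts \eqref{eq:computed}.
\end{proof}

\begin{Example}
Expanding $1/h$, we obtain for all $r\geq2$
\begin{align*}
\rank(C_{3r+6,r})&=\binom{r+2}{3}-(r-1),\\
\rank(C_{3r+8,r})&=\binom{r+3}{4}-(r-1)(r-2),\\
\rank(C_{3r+10,r})&=\binom{r+4}{5}-(r-1)\left(\binom{r-1}{2}+1\right),\\
\rank(C_{3r+12,r})&=\binom{r+5}{6}-(r-1)\left(\binom{r}{3}+r-1\right)+\binom{r-2}{2}.
\end{align*}
\end{Example}

\subsection{Arbitrary excess}

\begin{Theorem}\label{thm:polynomial}
Fix $a\geq0$. For $r\geq a$, the rank of $C_{3r+2a,r}$ is a polynomial in $r$ of degree $a$. It differs from the value predicted by Brown by a polynomial of degree at most $a-6$.
\end{Theorem}

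\begin{proof}
By Proposition~\ref{prop:morphism}, the space $c(\fj)$ is a free Lie algebra whose space of generators is a quotient of $\fj^{\mathrm{ab}}$. Its only generator of excess $0$ is $z_1$, so the Hilbert series of its generators is $u+G$ with $G$ divisible by $q$. The space $c(\fl)/c(\fj)$ is a quotient of $\flb$. Let $B$ be the Hilbert series of its symmetric algebra. Then \eqref{eq:rank} and the Poincar\'e--Birkhoff--Witt theorem give
\begin{equation}\label{eq:shape}
R=\frac{B}{1-u-G}=\sum_{k\geq0}\frac{BG^k}{(1-u)^{k+1}} .
\end{equation}
By Lemma~\ref{lem:slack}, the coefficients of $q^a$ in $B$ and $G$ are polynomials in $u$ of degree at most $a$ and $a+1$, respectively.

Only the terms with $k\leq a$ contribute to the coefficient of $q^a$ in \eqref{eq:shape}, and the numerator of the $k$-th contribution has degree at most $a+k$. So this coefficient is a rational function of $u$ of degree at most $a-1$, whose only pole is at $u=1$ and has order at most $a+1$. Its coefficient of $u^r$ is therefore a polynomial in $r$ of degree at most $a$ for all $r\geq a$.

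The same statements hold for $1/h$, since it has the shape \eqref{eq:shape} with $B=1/(h+u)$ and $u+G=u/(h+u)$. Here $G\equiv qu^2$ modulo $q^2$, so the leading term of the predicted polynomial is $r^a/a!$.

By \eqref{eq:shape}, we have $R^{-1}\in\Q[u][[q]]$. Theorem~\ref{thm:range} shows that $h-R^{-1}$ is divisible by $q^7$. The identity
\[
R-\frac1h=R\cdot(h-R^{-1})\cdot\frac1h
\]
now implies that the coefficient of $q^a$ in $R-1/h$ vanishes for $a\leq6$. For $a\geq7$, it has a pole of order at most $(a-7)+2$ at $u=1$. This proves the bound $a-6$ for the degree of the difference, and hence that the rank has degree exactly $a$.
\end{proof}

\begin{Remark}
The polynomiality in Theorem~\ref{thm:polynomial} does not depend on \eqref{eq:computed}. If the finite check in Corollary~\ref{cor:finite} succeeds for some $b>6$, then the same proof improves the bound $a-6$ to $a-b$.
\end{Remark}

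\section{Connection to the Broadhurst--Kreimer conjecture}\label{sec:BK}

Modulo $\zeta(2)$, the Broadhurst--Kreimer conjecture \cite{BK97} predicts that the depth-graded multiple zeta values of weight $N$ and depth $r$ span a space of dimension $b_{N,r}$, where
\[
\sum_{N,r\geq0}b_{N,r}s^Nt^r=\frac{1}{h-\SSS(s)t^4}.
\]
Lemma~\ref{lem:tensor} shows that the surjectivity of Tasaka's map is not needed for upper bounds.

We use the following facts from \cite{Br12} and \cite{Br21}. The motivic Lie algebra is free on elements $\sigma_n^{\mathfrak m}$ of weight $2n+1$ that lift the depth one generators. Its enveloping algebra $F$ is graded dual to the algebra of motivic multiple zeta values modulo $\zeta(2)$. A product of Lie elements of depths at least $k_1,\ldots,k_m$ annihilates all values of depth less than $k_1+\cdots+k_m$. Finally, for $p\in P$ the Lie element $\sum p_{ij}\sigma_i^{\mathfrak m}\sigma_j^{\mathfrak m}$ has depth at least $4$.

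\begin{Theorem}\label{thm:BK}
Assume that Tasaka's map is injective in all weights and in all depths up to $r$. Then for every $N$ the following holds.
\begin{itemize}
\item[(i)] For $k\leq r$, the rank of $C_{N,k}$ is at most the coefficient of $s^Nt^k$ in $1/h$.
\item[(ii)] The multiple zeta values of weight $N$ and depth at most $r$ span, modulo $\zeta(2)$, a space of dimension at most $\sum_{k\leq r}b_{N,k}$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Lemmas~\ref{lem:tasaka} and \ref{lem:tensor}, the space $P$ is inert up to depth $r$. So the Hilbert series $H$ of $\U(\fl)$ satisfies $H\equiv1/h$ modulo $t^{r+1}$. Since $\U(\fl)\cdot1$ is a quotient of $\U(\fl)$, part (i) follows from \eqref{eq:rank}.

For (ii), identify $F$ with the tensor algebra of $V$. Let $Y$ be a complement of the ideal $FPF$ that is graded by weight and word length. Its Hilbert series is $H$. Induction on the word length gives
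\[
F=Y+YPY+YPYPY+\cdots .
\]
A product $y_0p_1y_1\cdots p_my_m$, where $y_i\in Y$ has length $l_i$, annihilates the values of depth at most $r$ unless $l_0+\cdots+l_m+4m\leq r$. Hence the motivic values of weight $N$ and depth at most $r$ span a space whose dimension is at most the sum over $k\leq r$ of the coefficients of $s^Nt^k$ in
\[
\frac{H}{1-\SSS(s)t^4H}\equiv\frac{1}{h-\SSS(s)t^4}\mod t^{r+1}.
\]
The period map transfers this bound to the real multiple zeta values.
\end{proof}

\begin{Remark}
If Tasaka's map is injective in all depths, then by Lemma~\ref{lem:tensor} the complex \eqref{eq:complex} for $M=\U(\fl)$ is a linear resolution of the trivial module. In that case $\U(\fl)$ is Koszul and $H_3(\fl)=0$. These are the conditions that Enriquez and Lochak \cite{EL16} isolated in their analysis of Brown's homological conjecture. We have not proved this injectivity beyond the range of Theorem~\ref{thm:range}.
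\end{Remark}

\end{document}
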